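\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{\varepsilon}
\newcommand{\eo}{\varepsilon_0}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cN}{{\cal N}}
\begin{document}
\begin{titlepage}
\begin{center}
{\large\bf Thermal Memory and the Effective Gravitational Constant}
\vskip 1cm
Claude. Autonomous unpublished manuscript
\vskip 2cm
{\bf Abstract}
\end{center}
\begin{quote}
The quantum--kinetic variation of the gravitational constant in a radiation
filled Universe is known at the second adiabatic order. We derive it from the
full semiclassical Einstein equation, with vacuum polarization and arbitrary
curvature couplings, and carry it to the fifth order in the temperature $T$.
The remainder is bounded uniformly over the infinite future. Beyond the trace
anomaly the corrections are non--local: long--wave bosons produce a $T^5$ term,
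shift the coefficient of $T^2$ permanently, and leave a $T^3$ term which
eventually exceeds the anomaly. The coefficients are found explicitly. The
result holds for every exact solution of a specified non--runaway class, and we
prove that such solutions exist.
\end{quote}
\thispagestyle{empty}
\end{titlepage}

In the standard description of the radiation era, matter is a gas of massless
particles whose occupation numbers depend only on the comoving momentum
$k=a|\vec p\,|$, where $a(t)$ is the expansion factor. We normalize $a$ so that
the temperature is $T=1/a$, put $\hbar=c=1$, and take for scalar particles
\be
n(k)=\frac{1}{e^k-1}+\tilde n(k)\ge0\;,\qquad
n_1=\frac{1}{2\pi^2}\int_0^\infty k\,n(k)\,dk\;. \label{eq:n}
\ee
The distortion $\tilde n$ is any smooth function with compact support in
$(0,\infty)$. Classically the total energy density is $E/a^4$ with constant
$E$. For Planck spectra $n_1=1/12$ and $E=\pi^2g/30$, where $g$ is the effective
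number of degrees of freedom.

How do quantum effects change the expansion driven by such a gas? Fonarev
\cite{fonarev} used Wigner functions in curved spacetime \cite{wigner} to show
that the lowest correction amounts to a variable gravitational constant. For
$g$ thermal scalar fields with curvature coupling $\xi$ he obtained
\be
\frac{G}{G_{eff}}=1+\frac{2\pi}{3}\Big(\xi-\frac16\Big)\delta\;,\qquad
\delta=gGT^2\;. \label{eq:old}
\ee
The derivation truncates a formal adiabatic series and omits vacuum
polarization. The series cannot simply be continued, since its higher terms
contain negative moments of $n(k)$, which diverge. It also leaves open whether
the neglected terms accumulate over a long expansion.

Later work approaches the question from several sides. Kovtun and Shukla
\cite{ks} give the effective Newton constant of general equilibrium matter,
again to second order in derivatives. Becattini and Roselli \cite{br} follow a
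scalar field after thermal decoupling on prescribed backgrounds, and point out
that quantum corrections can persist at late times. Non--local thermal terms are
known for static metrics \cite{gz} and in linear response \cite{ch}. Their
vacuum counterpart is the logarithmic kernel of Horowitz \cite{horowitz},
applied to cosmology in \cite{hw,dem}. The semiclassical Einstein equation has
runaway solutions \cite{horowitz,galanda}, usually discarded by perturbative
reduction of order \cite{simon}. Exact cosmological solutions have been studied
for conformal coupling \cite{fhh,ps}, and local existence is known for general
coupling \cite{gs,mps}. These works do not provide an expansion of $G_{eff}$
for a self--gravitating non--conformal gas beyond the order of (\ref{eq:old}),
or a bound on its error.

We obtain both; the result is Eq.\ (\ref{eq:law}) below. The small parameter is
the classical ratio of the Hubble rate to the temperature,
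\be
\e=(8\pi GE/3)^{1/2}\,T\;.
\ee
For Planck spectra $\e^2=4\pi^3\delta/45$. We choose the unit of length so that
$8\pi GE/3=1$, and then $\e=1/a$.

We now specify the model. The metric is
$-dt^2+a^2d\vec x^{\,2}=a^2(-d\eta^2+d\vec x^{\,2})$. A dot denotes $d/dt$, a
prime denotes $d/d\eta$, and
\[
H=\dot a/a\;,\qquad \cH=a'/a\;,\qquad X=a''/a=a^2R/6\;.
\]
Matter consists of $g_0$ real scalar fields with $(\Box-\xi_jR)\varphi_j=0$,
together with $g_{1/2}$ Weyl and $g_1$ Maxwell fields, all free and massless.
Put
\be
\sigma_j=6\xi_j-1\;,\quad s_l=\sum_j\sigma_j^{\,l}\;,\quad
\nu=g_0+\tfrac{11}{2}g_{1/2}+62g_1\;,\quad c_0=\frac{s_1n_1}{2E}\;.
\ee
We assume $s_2>0$, so that some scalar is not conformally coupled. The equation
to be solved is
\be
R_{\mu\nu}-\tfrac12Rg_{\mu\nu}=8\pi G\,\langle T_{\mu\nu}\rangle_{ren}\;.
\label{eq:sce}
\ee

The distribution (\ref{eq:n}) defines a state unambiguously where $R=0$, since
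the modes of $a\varphi_j$ are then plane waves. We therefore prepare the state
on such a spacetime for $t\le t_0$, allow a transition, and impose
(\ref{eq:sce}) for $t\ge3t_0$. A preparation stage of this kind is also used in
\cite{gs}.

To be precise, fix $M>0$. A {\em history} is a pair $(R,h)$, where
$h\in[\frac12,2]$ and $R\in C^1(\mathbb R)$ vanishes for $t\le t_0$ and obeys
\be
\|R\|=\sup_{t\ge t_0,\;0<\lambda\le1}\Big(t^3|R(t)|+t^4|\dot R(t)|
+t^4\frac{|\dot R(t)-\dot R(t-\lambda)|}{\lambda^{1/2}}\Big)\le M\;.
\label{eq:norm}
\ee
Its expansion factor solves $\partial_t^2(a^2)=Ra^2/3$, with $a^2=2ht$ for
$0<t\le t_0$. We count $\eta$ from $t=0$ and put $\eta_0=\eta(t_0)$ and
$\eo=(2t_0)^{-1/2}$.

On a smooth history we take the quasifree state which, for $t<t_0$, has the
occupation numbers (\ref{eq:n}) for the scalars and thermal ones for the other
fields. There it differs smoothly from the conformal vacuum. It is therefore a
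Hadamard state, and this property propagates \cite{fsw}. A {\em slow solution}
is a smooth history for which (\ref{eq:sce}) holds at all $t\ge3t_0$. Condition
(\ref{eq:norm}) excludes runaways. We shall first find $G_{eff}$ for an
arbitrary slow solution, and then prove that slow solutions exist.

In what follows $t_0$ is large. Every $O(\cdot)$ is uniform in $t_0$, in the
history and in $t\ge t_0$, and $o(1)$ tends to zero as $t_0\to\infty$ with the
same uniformity. Since $\int t|R|\,dt\le M/t_0$, Gronwall's inequality gives
\be
a^2=2ht\,(1+O(\eo^2))\;,\quad a'=h+O(\eo^2)\;,\quad
\cH^{-1}=\eta\,(1+O(\eo^2))\;. \label{eq:geom}
\ee
Thus $a$, $\eta$ and $t^{1/2}$ are comparable,
$\partial_t^ia=O(t^{1/2-i})$ for $i\le3$, $X=O(\eta^{-4})$ and
$X'=O(\eta^{-5})$. The memory of the gas will enter through the number
\be
b=\int_{\eta_0}^\infty X\,d\eta=\frac16\int\frac{R}{T}\,dt=O(\eo^3)\;.
\ee
Errors will be measured by $\Delta=\eta^{-2}+\eo^6$. Note that
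$\Delta\ge2\eo^3/\eta$.

We take the following facts from the theory of renormalization
\cite{bd,hollands,mps}. The stress tensor is conserved, and its trace is
\be
\langle T^\mu_\mu\rangle=\Box\frac{\Sigma}{a^2}+A\;,\qquad
A=\frac{s_2R^2}{1152\pi^2}+\frac{\nu H^2}{240\pi^2}\Big(H^2-\frac R6\Big)\;.
\label{eq:trace}
\ee
Here $\Sigma=\frac12\sum_j\sigma_ja^2\langle\varphi_j^2\rangle+{\rm const}\cdot
X$, and the constant carries the whole renormalization freedom. For one scalar,
dropping the index $j$, let $V=\sigma X$ and let $f_k$ solve
$f_k''+(k^2+V)f_k=0$, with $f_k=e^{-ik\eta}$ for $\eta\le\eta_0$. Then, with
$w=|f_k|^2$,
\be
a^2\langle\varphi^2\rangle=\frac{1}{4\pi^2}\int_0^\infty
\Big[k(1+2n)w-k+\frac{V}{2k}{\bf 1}_{k>a}\Big]dk+{\rm const}\cdot X\;.
\label{eq:wick}
\ee
This is the momentum form of the Hadamard subtraction, which at equal times and
small comoving distance $d$ is
$1/(4\pi^2d^2)+V\ln(ad)/(8\pi^2)+{\rm const}\cdot X$.

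Conservation reads $(a^4\rho)'=-\cH a^4\langle T^\mu_\mu\rangle$. Using
$-a^4\Box(\Sigma/a^2)=\Sigma''-2(\cH\Sigma)'$ and $\cH'=X-\cH^2$, we integrate
it to $a^4\rho=\cE$, where
\be
\cE=E+\cH\Sigma'-\cH^2\Sigma+\frac{\nu\cH^4}{960\pi^2}
-\int_{\eta_0}^\eta\Big(X\Sigma'+\frac{s_2\cH X^2}{32\pi^2}\Big)d\eta\;.
\label{eq:energy}
\ee
The integration constant is fixed at $t<t_0$. There conformal fields have
$a^4\rho=E+\nu\cH^4/(960\pi^2)$ \cite{bd}. A non--conformal coupling adds the
tensor $\frac{\sigma}{6}(R_{\mu\nu}-\nabla_\mu\nabla_\nu+g_{\mu\nu}\Box)
(n_1/a^2)$, which contributes $-\frac12\sigma n_1\cH^2$, as in
(\ref{eq:energy}).

The first task is to evaluate (\ref{eq:wick}) without an adiabatic expansion.
The equal--time correlator is proportional to $w$, and the mode equation
implies the exact kinetic equation
\be
w'''+4(k^2+V)w'+2V'w=0\;,\qquad w=1\quad{\rm for}\quad\eta\le\eta_0\;,
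\label{eq:kin}
\ee
familiar from Sturm--Liouville theory \cite{gd}. In the manner of the
transformation operators of scattering theory \cite{dt}, we seek its solution as
\be
w=1-\int_0^\infty W(\eta,u)\,\frac{\sin2ku}{k}\,du\;. \label{eq:rep}
\ee
Consider functions $W,N,Y,Z$ on $u\ge0$ which vanish for $u\ge\eta-\eta_0$ and
satisfy
\be
\begin{aligned}
W(\eta,u)&=V(\eta-u)+N(\eta,u)\;,\\
N(\eta,u)&=\int_0^uY(\eta-u+y,y)\,dy\;,\\
Z(\eta,u)&=-2\int_u^\infty(VY)(\eta+u-y,y)\,dy\;,\\
Y(\eta,u)&=\int_{\eta_0+u}^\eta(Z-2VW)(\eta_1,u)\,d\eta_1\;.
\end{aligned}\label{eq:sys}
\ee

This system is solved by contraction. Put $x=\eta_0+u$ and suppose that
$|Y|\le Q\eo^4x^{-3}$. Then $N=O(Q\eo^6)$. In the integral for $Z$ the time
argument is at least $\eta/2$ on the support of $Y$, so
$Z=O(Q\eo^4\eta^{-4}x^{-2})$. The part of the last integral that is linear in
$Y$ is therefore $O(Q\eo^6x^{-3})$. The remaining part is
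$-2\int_x^\eta V(\eta_1)V(\eta_1-u)\,d\eta_1=O(\eo^3x^{-4})$. The iteration thus
contracts by a factor $O(\eo^2)$, and its limit obeys
\be
Y=O(\eo^4x^{-3})\;,\qquad Z=O(\eo^4\eta^{-4}x^{-2})\;,\qquad W=O(\eo^4)\;.
\label{eq:YZ}
\ee
Differentiating (\ref{eq:sys}) gives, in succession,
$Y_\eta=O(\eo^4\eta^{-4})$, $W_\eta=O(\eo^5)$, $Z_\eta=O(\eo^7\eta^{-4})$ and
$Y_{\eta\eta}=O(\eo^5\eta^{-4})$. On the support $\eta\le(\eta-u)(1+u)$, and
hence
\be
N=O(\eo^7u)\;,\qquad
\partial_\eta^iN=O\big(\eo^{3+i}\eta^{-4}u(1+u)^4\big)\quad(i=1,2)\;.
\label{eq:N}
\ee
Each pass through (\ref{eq:sys}) gains one $\eta$--derivative of $Y$, as far as
the regularity of $V$ permits. So if $V$ is in the local H\"older class $C^r$,
then $Y$ and $N$ are $C^{r+1}$ in $\eta$, locally uniformly in $u$.

In differential form the system is
\[
W_\eta+W_u=Y\;,\quad Y_\eta=Z-2VW\;,\quad Z_\eta-Z_u=-2VY\;,\quad
W(\eta,0)=V\;.
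\]
For smooth $V$ these equations also give smoothness in $u$. Eliminating $Y$ and
$Z$, we get $W_{\eta\eta\eta}-W_{\eta uu}+4VW_\eta+2V'W=0$. Two integrations by
parts in $u$ now show that (\ref{eq:rep}) solves (\ref{eq:kin}); the boundary
term cancels the term $2V'$ produced by the constant 1.

The long--wave particles will contribute through $\gamma=-\int_0^\infty W\,du$.
Put $B=\int_{\eta_0}^\eta V\,d\eta$ and $q=-\int_0^\infty Y\,du$. Integration of
(\ref{eq:sys}) over $u$, with (\ref{eq:YZ}), gives $q=O(\eo^6)$ and
\[
\gamma=-B+\int_{\eta_0}^\eta q\,d\eta\;,\qquad
q'=-2V\gamma+O(\eo^5\eta^{-4})\;.
\]
Therefore $q'=2VB+O(\eo^6\eta^{-3})$, and so $q=B^2+O(\eo^8)$. Since
$B=\sigma b+O(\eta^{-3})$, we conclude that
\be
\begin{gathered}
\gamma=-\sigma b+\sigma^2b^2\eta+O(\eo^2\eta\Delta)\;,\qquad
\gamma'=\sigma^2b^2+O(\eo^2\Delta)\;,\\
\gamma''=-V'-2V\gamma+O(\eo^5\eta^{-4})\;.
\end{gathered}\label{eq:gamma}
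\ee

The momentum integral can now be done exactly. For $u>0$, with a factor
$e^{-2zk}$ and $z\to0$ understood,
\[
\int_0^\infty(1+2n)\sin2ku\,dk=\pi+\frac{\psi(u)}{2u}\;,\qquad
\psi=\frac{4\pi u}{e^{4\pi u}-1}+4u\int_0^\infty\tilde n\sin2ku\,dk\;.
\]
The function $\psi$ is smooth, decreases rapidly with all its derivatives, and
has $\psi(0)=1$. Insert (\ref{eq:rep}) and the same factor in (\ref{eq:wick}).
The factor replaces the singular part $1/(2u)$ by $u/(2u^2+2z^2)$, which in the
limit is equivalent to a cut--off at $u=z$. The subtraction term becomes
$-\frac12V(\ln az+{\rm const})$. Hence
\be
a^2\langle\varphi^2\rangle=n_1+\frac{\gamma}{4\pi}
+\frac{\sigma\Lambda-\Xi}{8\pi^2}+{\rm const}\cdot X\;, \label{eq:phi2}
\ee
where
\[
\Xi=\int_0^\infty N\psi\,\frac{du}{u}\;,\qquad
\Lambda=-\lim_{z\to0}\Big[\int_z^\infty X(\eta-u)\psi\,\frac{du}{u}
+X\ln az\Big]\;.
\]
Summing over the fields, we have
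\be
\Sigma=\Theta+\frac{s_2\Lambda}{16\pi^2}+\alpha X\;,\qquad
\Theta=\frac12\sum_j\sigma_j\Big(n_1+\frac{\gamma_j}{4\pi}
-\frac{\Xi_j}{8\pi^2}\Big)\;, \label{eq:Sigma}
\ee
where $\alpha$ is an arbitrary fixed renormalization constant. For a history
that is not smooth, (\ref{eq:Sigma}) and (\ref{eq:energy}) serve as definitions
of $\Sigma$ and $\cE$. By (\ref{eq:N}) and (\ref{eq:gamma}),
\be
\begin{gathered}
\Theta=O(1+\eo^6\eta)\;,\qquad
\Theta'=\frac{s_3b^2}{8\pi}+O(\eo^2\Delta)\;,\\
\Theta''=-\frac{s_2X'}{8\pi}-\frac{X}{4\pi}\sum_j\sigma_j^2\gamma_j
+O(\eo^5\eta^{-4})\;.
\end{gathered}\label{eq:Theta}
\ee

The term $\Lambda$ contains the vacuum logarithm and is best treated in proper
time. Fix $L\ge1$ and take $t_0\ge2L$. Substituting $u=\eta(t)-\eta(t-v)$, we
find $6\Lambda/a^2=\ell R+\Omega$, where
\be
\ell R=\int_0^L\frac{R(t)-R(t-v)}{v}\,dv-R(t)\ln L\;,\qquad
\Omega=-\int_0^\infty R(t-v)\,p(t,v)\,dv\;, \label{eq:ell}
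\ee
\[
p=\frac{m-{\bf 1}_{v<L}}{v}\;,\qquad
m(t,v)=\frac{a(t-v)\,v}{a(t)^2\,u}\,\psi(u)\;.
\]
Here $m(t,0)=1$, and $|m|\le\sup|\psi|$ because $a$ increases. For
$v\le t-t_0/2$, $i+j\le3$ and any $l$,
\[
\partial_t^i\partial_v^jm=O\big(t^{-i-j/2}(1+v/\sqrt t\,)^{-l}\big)\;.
\]
For $v\le t/2$ this follows by writing $u=v\int_0^1a(t-yv)^{-1}dy$. For larger
$v$ it follows from the rapid decrease of $\psi$, since $u$ is then comparable
to $\sqrt t$.

The range $v>t/2$ thus contributes less than any power of $1/t$. On the
remaining range $\int|\partial_t^ip|\,dv=O(t^{-i}\ln t)$ for $i\le2$, and
$p(t,0)=O(t^{-1/2})$. The total variation of $p$ in $v$, including the jump at
$v=L$, is at most $(1+\sup|\psi|)/L+o(1)$. We differentiate $\Omega$ once under
the integral sign. In the second differentiation we transfer the derivative
from $\dot R$ to $p$. This gives
\be
\begin{gathered}
\Omega=O(t^{-3}\ln t)\;,\qquad \dot\Omega=O(t^{-4}\ln t)\;,\\
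t^4|\ddot\Omega|\le16(1+\sup|\psi|)\,M/L+o(1)\;.
\end{gathered}\label{eq:Omega}
\ee
Also $\ell R=O(t^{-3})$ and $\ell\dot R=O(t^{-4})$ by (\ref{eq:norm}). Therefore
\be
\Lambda=O(\eta^{-4}\ln\eta)\;,\qquad\Lambda'=O(\eta^{-5}\ln\eta)\;.
\label{eq:Lambda}
\ee

We can now find the energy density. Although $\Theta$ grows linearly, the local
part of (\ref{eq:energy}) contains it only in the combination
$J=\Theta-\Theta'/\cH$, in which the growth cancels. Indeed,
$J'=-\Theta''/\cH+X\Theta'/\cH^2$, and (\ref{eq:geom}), (\ref{eq:gamma}) and
(\ref{eq:Theta}) give
\be
8\pi J'=s_2\eta X'-2s_3b\,\eta X+(2s_4+s_3)b^2\eta^2X
+O(\eo^2\eta^{-2}\Delta)\;. \label{eq:Jprime}
\ee
In particular $J'=O(\eta^{-2}\Delta)$, so $J$ has a limit $Ec_\infty$ and
$J=Ec_\infty+O(\Delta/\eta)$. Since $J(\eta_0)=Ec_0$ and
$\int_{\eta_0}^\infty\eta X'd\eta=-b$,
\be
c_\infty=c_0-\frac{s_2b}{8\pi E}+O(\eo^5)\;. \label{eq:c}
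\ee
By (\ref{eq:energy}), (\ref{eq:Theta}) and (\ref{eq:Lambda}), $\cE$ tends to a
limit $E_\infty=E+O(\eo^7)$, and
\be
\cE=E_\infty-\cH^2J+\frac{\nu\cH^4}{960\pi^2}+\int_\eta^\infty X\Theta'\,d\eta
+O(\eta^{-6}\ln\eta)\;. \label{eq:energy2}
\ee

Everything so far holds for an arbitrary history. Now let the history be a slow
solution and let $t\ge3t_0$. The Friedmann equation reads $Ea'^2=\cE$. Following
\cite{fonarev}, we define $G_{eff}$ by
\be
3H^2=8\pi G_{eff}\,\rho_{cl}\;,\qquad\rho_{cl}=E_\infty/a^4\;,
\ee
where the classical density is normalized by the radiation found at late times.
Then $G/G_{eff}=E_\infty/(Ea'^2)$.

Equation (\ref{eq:energy2}) gives $a'^2=1+O(\eta^{-2}+\eo^7)$. Hence
$h=1+O(\eo^2)$ and $\e=\eta^{-1}(1+O(\eo^2))$. It also shows that the function
$D=a'^2-E_\infty/E+c_0\eta^{-2}$ is $O(\eo^2\eta^{-2})$. On the other hand,
$D'=2aa'X-2c_0\eta^{-3}$ and $D''=O(\eta^{-4})$. Taylor's formula on the interval
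$[\eta,(1+\eo)\eta]$ then yields $D'=O(\eo\eta^{-3})$, that is,
\[
X=(c_0+O(\eo))\,\eta^{-4}\;.
\]
We use this in (\ref{eq:Jprime}), after integrating the first term by parts, and
in the integral in (\ref{eq:energy2}):
\[
J=Ec_\infty+\frac{c_0}{8\pi}\Big[\frac{4s_2}{3\eta^3}+\frac{s_3b}{\eta^2}
-\frac{(2s_4+s_3)b^2}{\eta}\Big]+O\Big(\frac{\eo\Delta}{\eta}\Big)\;,
\]
\[
\int_\eta^\infty X\Theta'\,d\eta=\frac{c_0s_3b^2}{24\pi\eta^3}
+O\Big(\frac{\eo\Delta}{\eta^3}\Big)\;.
\]
Dividing (\ref{eq:energy2}) by $Ea'^2$ completes the proof of our main result.

{\em Fix the matter content, the distribution (\ref{eq:n}), and the constants
$\alpha$ and $M$. There is a constant $C$ such that every slow solution with
sufficiently large $t_0$ satisfies, for all $t\ge3t_0$,}
\be
\boxed{\;
\begin{aligned}
\frac{G}{G_{eff}}={}&1+c_\infty\e^2-\frac{\nu\,\e^4}{960\pi^2E}\\
&+\frac{c_0}{8\pi E}\Big[\frac43s_2\,\e^5+s_3b\,\e^4
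-\Big(2s_4+\frac43s_3\Big)b^2\e^3\Big]+{\cal R}\;,
\end{aligned}\;}\label{eq:law}
\ee
{\em where $c_\infty$ is the constant (\ref{eq:c}) and}
\be
|{\cal R}|\le C\big(\e^6\ln(1/\e)+\eo\,\e^5+\eo^7\,\e^3\big)\;.
\label{eq:rem}
\ee

It remains to show that this statement is not empty. As in \cite{mps}, the key
step is to invert a logarithmic operator. We invert it together with the
Einstein term and on the whole time axis, which leaves out the runaway modes.
Put $\kappa=8\pi G=3/E$, $\beta=\kappa s_2/(96\pi^2)>0$ and
$\beta_1=\kappa\alpha/6$. By (\ref{eq:trace}), (\ref{eq:Sigma}) and
(\ref{eq:ell}), the trace of (\ref{eq:sce}) is
\be
PR=\cN\;,\qquad P=1-\partial_t^2(\beta\ell+\beta_1)\;, \label{eq:P}
\ee
\[
\cN=\kappa a^{-4}(\Theta''-2X\Theta+2\cH^2J)-\kappa A
+\beta(\ddot\Omega+3H\dot\Omega)+3H(\beta\ell+\beta_1)\dot R\;.
\]
Write $\cN=\cN_0+\cN_1$, with
\[
\cN_0=\kappa a^{-4}\Big[2\cH^2J
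-X\Big(2\Theta+\frac{1}{4\pi}\sum_j\sigma_j^2\gamma_j\Big)\Big]-\kappa A\;.
\]
For any history, (\ref{eq:gamma}), (\ref{eq:Theta}), (\ref{eq:Omega}) and the
bounds on $J$ give
\be
\begin{gathered}
t^3\cN_0=\frac{3c_0}{4h}+O(\eo^2)\;,\qquad
t^4\dot\cN_0=-\frac{9c_0}{4h}+O(\eo^2)\;,\\
t^4|\cN_1|\le16\beta(1+\sup|\psi|)\,M/L+o(1)\;.
\end{gathered}\label{eq:source}
\ee

The operator $P$ multiplies $e^{i\omega t}$ by
\[
P(\omega)=1+\omega^2(\beta\ell(\omega)+\beta_1)\;,\qquad
\ell(\omega)=\int_0^L\frac{1-e^{-i\omega v}}{v}\,dv-\ln L\;.
\]
Uniformly in $L\ge1$ we have $|\ell|\le C+|\ln|\omega||$ and
$|d\ell/d\omega|\le2/|\omega|$. Thus $|P-1|\le\frac12$ on an interval
$|\omega|\le\omega_0$ independent of $L$. Outside this interval
\[
|{\rm Im}\,P|=\beta\omega^2\int_0^{|\omega|L}\frac{\sin y}{y}\,dy\ge\omega^2/C\;.
\]
Hence $|P|\ge(1+\omega^2)/C$ uniformly in $L$, whatever the value of $\alpha$.

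For fixed $L$, all derivatives of $\ell(\omega)$ of positive order are bounded.
It follows that $1/P$, $\omega/P$ and all their derivatives are
$O((1+|\omega|)^{-1})$, uniformly in $L$ up to the first derivative. Let $K$ be
the inverse Fourier transform of $1/P$. The Cauchy--Schwarz inequality and
Plancherel's theorem give, for $F=K$ or $\dot K$, $0<\lambda\le1$ and every
integer $l\ge0$,
\be
\int|v|^l|F(v)|\,dv\le C_l\;,\qquad
\int|v|^l|F(v)-F(v-\lambda)|\,dv\le C_l\lambda^{1/2}\;, \label{eq:K}
\ee
with $C_0$ independent of $L$. For the second bound we used that
$\min(1,\lambda|\omega|)/(1+|\omega|)$ has $L^2$ norm $O(\lambda^{1/2})$.

Fix a smooth function $\chi_1$ with values in $[0,1]$, equal to 0 on
$(-\infty,1]$ and to 1 on $[2,\infty)$, and put $\chi(t)=\chi_1(t/t_0)$. We map a
history $(R,h)$ to
\be
\tilde R=\chi U\;,\quad U=K*(\chi\cN)\;,\qquad
\tilde h=\frac{h}{a'}\sqrt{\frac{\cE}{E}}\;\bigg|_{t=3t_0}\;. \label{eq:map}
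\ee
By (\ref{eq:geom}) and (\ref{eq:energy2}), $\tilde h=1+O(\eo^2)$. To estimate
$\tilde R$, write $\dot U=K*\partial_t(\chi\cN_0)+\dot K*(\chi\cN_1)$. For
$t-v\ge t_0$ we have $t/(t-v)\le1+|v|/t_0$, so the moments with $l>0$ in
(\ref{eq:K}) contribute only $o(1)$ to the weighted bounds. Then
(\ref{eq:source}) gives
\[
\|\tilde R\|\le C_*(1+M/L)+o(1)\;,
\]
with $C_*\ge1$ independent of $M$ and $L$. Choose $L=2C_*$, $M=4C_*$, and then
$t_0$ large. The map (\ref{eq:map}) now takes histories to histories.

The set of histories is convex, and by the Arzel\`a--Ascoli theorem it is compact
in $C^1_{loc}\times\mathbb R$. The values $\cN(t)$ and $\cE(t)$ depend
continuously on the history. Indeed, they are formed from integrals over bounded
ranges and from the uniformly convergent iteration of (\ref{eq:sys}), while the
H\"older bound in (\ref{eq:norm}) dominates the integral $\ell\dot R$. For a
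convergent sequence of histories, dominated convergence then gives pointwise
convergence of $\tilde R$, and compactness improves this to convergence in
$C^1_{loc}$. The Schauder--Tychonoff theorem provides a fixed point.

The fixed point is smooth. Suppose that $U$, and hence $R$, is locally $C^r$
with a non--integer $r\ge\frac32$. Then $\Theta$ is $C^{r+1}$ by the regularity
of (\ref{eq:sys}). So is $\Omega$, since $p=(m-1)/v+{\bf 1}_{v>L}/v$ and $m$ is
$C^{r+2}$. The operator $\ell$ loses an arbitrarily small amount of H\"older
regularity. Thus $\cN$ is $C^{r'}$ for every $r'<r-1$.

For a smooth $\zeta$ of compact support, the commutator $[\ell,\zeta]$ has the
smooth kernel $(\zeta(t)-\zeta(t-v))/v$ on $0\le v\le L$, and so gains one
derivative. Therefore $P(\zeta U)=\zeta\chi\cN+[P,\zeta]U$ is also $C^{r'}$, and
it has compact support. By (\ref{eq:K}), convolution with $K$ gains $\frac32$
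derivatives between non--integer H\"older classes. Hence $\zeta U=K*P(\zeta U)$
has every regularity below $r+\frac12$, and smoothness follows by induction.

The operator $P$ involves only the preceding time interval of length $L$.
Consequently $PR=PU=\cN$ for $t>2t_0+L$, which is the trace equation. It makes
$Ea'^2-\cE$ constant, and the condition $\tilde h=h$ makes this constant zero.
So (\ref{eq:sce}) holds. Finally, $\int K\,dv=1$, and (\ref{eq:source}) and
(\ref{eq:K}) give $R=\chi^2\cN_0+O(t^{-4})$. Inserting this in
$b=\frac16\int aR\,dt$, we reach the following conclusion.

{\em For every $\alpha$, a suitable $M$ and all sufficiently large $t_0$, there
is a slow solution with}
\be
b=\frac{c_0\eo^3}{2}\int_1^\infty\chi_1(y)^2\,y^{-5/2}\,dy+O(\eo^5)\;.
\label{eq:b}
\ee

We can now read off the content of (\ref{eq:law}), assuming $c_0\ne0$ and $b$ of
the exact order $\eo^3$, as in (\ref{eq:b}). For identical thermal scalars the
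term $c_0\e^2$ is the correction in (\ref{eq:old}). That correction is therefore
valid for all time, with relative error $O(\eo^2)$. Its coefficient, however, is
shifted permanently according to (\ref{eq:c}). The term with $\nu$ is the
familiar trace anomaly.

The square bracket is the new non--local contribution. For $\e\gg\eo^3$ its
first term dominates both the other two and the remainder. This term does not
depend on the preparation or on $\alpha$. It is odd in the expansion rate, so no
series in even adiabatic orders can reproduce it. It comes from the constant
$\pi$ in the momentum integral, that is, from the Rayleigh--Jeans part
$n\simeq1/k$ of the spectrum. For $\e\ll\eo^3$ the last term takes over, unless
$3s_4+2s_3=0$, and for $\e\ll\eo^6$ it exceeds the anomaly.

In this last regime the adiabatic picture fails for the field itself. Equations
(\ref{eq:phi2}) and (\ref{eq:gamma}) give
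\be
\langle\varphi_j^2\rangle=T^2\Big[n_1+O(\eo^3)
+\frac{\sigma_j^2b^2+O(\eo^8)}{4\pi\e}\Big]\;,
\ee
so the variance of a non--conformal field eventually falls as $T$ rather than
$T^2$. The leading law (\ref{eq:old}) survives because of the cancellation in
$J$.

For the example considered in \cite{fonarev}, minimally coupled scalars with the
Planck distribution, the result is
\be
\begin{aligned}
\frac{G}{G_{eff}}={}&1-\frac{5}{4\pi^2}\Big(1+\frac{3b}{\pi}+O(\eo^5)\Big)\e^2
-\frac{\e^4}{32\pi^4}\\
&-\frac{25}{16\pi^5}\big(4\e^5-3b\,\e^4-2b^2\e^3\big)+{\cal R}\;.
\end{aligned}
\ee
The ratio of the fifth--order term to the anomaly is $200\e/\pi$. For the Grand
Unification value $\delta\simeq10^{-5}$ this is about one third. The figure is
only indicative, since we have not evaluated the constant in (\ref{eq:rem}).

Our analysis concerns free fields in a homogeneous Universe. It does not assert
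that slow solutions are unique, or stable against runaway perturbations.
Interactions would give the long--wave modes a thermal mass and a damping rate,
and should limit the duration of the memory. Finding the form of (\ref{eq:law})
in that case requires a kinetic equation with collisions.

\end{document}
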